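\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ot}{\otimes}
\begin{document}

\title{On the Local Integrals of Motion of Models based on Higher Representations of $U_q(gl(m|n))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gruneberg diagonalized the transfer matrices of a $U_q(gl(2|1))$ vertex model whose auxiliary space runs through a continuous family of four-dimensional representations. It is shown here that this family generates every translation invariant local integral of motion, so that the Bethe eigenvalues of all of them are obtained in closed form. Completeness is proved for any finite-dimensional irreducible representation of $U_q(gl(m|n))$, $m\neq n$, with a regular $R$-matrix, provided $q$ is not a root of unity. Apart from the particle numbers there are exactly two independent integrals of each range $k\geq2$ if the representation is typical, and exactly one otherwise. In the typical case half of them are found only by varying the auxiliary representation.
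\end{abstract}
\maketitle

\section{Introduction}

An integrable vertex model is specified by a solution of the Yang-Baxter equation (YBE)
\begin{equation}
R^{WW'}_{12}R^{WV}_{13}R^{W'V}_{23}=R^{W'V}_{23}R^{WV}_{13}R^{WW'}_{12},
\end{equation}
where the spectral parameters are counted as part of the spaces. For a fixed quantum space $V$ the transfer matrices
\begin{equation}
\label{tau}
\tau^W=\mathrm{str}_0\,R^{WV}_{01}\cdots R^{WV}_{0N}
\end{equation}
with different auxiliary spaces $W$ commute. Two problems arise. One has to find their eigenvalues, and one has to decide whether they exhaust the integrals of motion.

Gruneberg \cite{Gru} solved the first problem when $V$ and $W$ are two different four-dimensional representations of $U_q(gl(2|1))$. The corresponding chain is the anisotropic supersymmetric $U$ model \cite{Umodel}. Eigenvalues for higher auxiliary spaces have since been found in wide generality, by Mukhin, Tarasov and Varchenko \cite{MTV}, by Frenkel and Hernandez \cite{FH}, and for $gl(m|n)$ by H.~Zhang \cite{Zha18} and Lu \cite{Lu}.

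The second problem is mentioned in \cite{Gru} and left open. For \emph{local} integrals it has been settled for the XXX chain \cite{BT}, the XYZ chain \cite{NF} and the Hubbard model \cite{Fuk}. Fukai \cite{Fuk} points out that a proof is missing for almost every other interacting model. Building on work of Shiraishi \cite{Shi}, Hokkyo \cite{Hok1} reduced the leading term of a local integral to a two-site operator, under an injectivity hypothesis on the Hamiltonian. This gives completeness if the hypothesis holds and the two-site problem has only one solution. Both conditions have to be checked for each model. The second fails for the model of \cite{Gru}, whose representation parameter produces an additional Hamiltonian \cite{Gru,Lin,ZW}.

Below, the translation invariant local integrals are determined for all ranks $m\neq n$ and all irreducible representations with a regular $R$-matrix. This includes the higher-spin XXZ chains, all irreducible representations of $U_q(gl(m))$, and the model of \cite{Gru}. No explicit Hamiltonian is needed. The main step is to show that the leading term of an integral defines a first-order deformation of $V$. Such deformations can be counted by means of their vacuum eigenvalues.

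\section{Models}
\label{models}

Let $q=e^{2\eta}$ not be a root of unity, and let $m\geq1$, $n\geq0$, $m\neq n$ and $r=m+n\geq2$. Tensor products, commutators and the permutation $P$ are graded. The basic weights obey $(\epsilon_a,\epsilon_b)=\pm\delta_{ab}$, with the upper sign for $a\leq m$. Put $\alpha_i=\epsilon_i-\epsilon_{i+1}$ with indices modulo $r$. Since $m\neq n$, the form is non-degenerate on the root lattice.

The quantum loop superalgebra has generators $e_i,f_i$ of weights $\pm\alpha_i$, $0\leq i<r$, and $K_\mu$, which acts on weight $\nu$ as $q^{(\mu,\nu)}$. With $k_i=K_{\alpha_i}$ and $K_a=K_{\epsilon_a}$,
\begin{equation}
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},\qquad
\Delta e_i=1\ot e_i+e_i\ot k_i^{-1},\qquad
\Delta f_i=k_i\ot f_i+f_i\ot1 .
\end{equation}
Iterated coproducts are also written $\Delta$.

Let $V$ be an irreducible representation of $U_q(gl(m|n))$ with $1<\dim V<\infty$ and highest weight $\Lambda$. Its highest vector $\Omega$ is taken to be even, and $\Omega^*$ is the dual covector. Put $\A=\mathrm{End}\,V$ and $y_a=q^{(\Lambda,\epsilon_a)}$. The following known facts are used.

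\begin{enumerate}
\item \cite{Yam,KT,Raz} The Hopf subalgebra $\B$ generated by the $e_i$ and $K_\mu$ is defined by the weight relations and by relations of Serre type, homogeneous in each $e_i$. Inspection of their list shows that \emph{no Serre relation has weight zero}. There is a universal $R$-matrix
\begin{equation}
\label{univ}
\mathcal R=\mathcal K\Big(1+\sum_{i=0}^{r-1}c_i\,f_i\ot e_i+\dots\Big),\qquad c_i\neq0,
\end{equation}
with second factor in $\B$. Here $\mathcal K$ acts on weights $\mu,\nu$ as $q^{-(\mu,\nu)}$, and the dots denote terms of higher degree. It obeys the YBE, $\mathcal R\Delta^{\rm op}=\Delta\mathcal R$ and $(\mathrm{id}\ot\Delta)\mathcal R=\mathcal R_{12}\mathcal R_{13}$.

\item \cite{DGLZ,Zha16} $V$ extends to the loop algebra by evaluation. Intertwiners between products of two such representations are unique up to a factor for generic spectral parameter. With the $r$-dimensional auxiliary space, $\mathcal R$ is a scalar series times the usual $L$-operator. Its entry $L_{ab}(t)$ has weight $\epsilon_a-\epsilon_b$. It is independent of $t$ for $a<b$ and proportional to $t$ for $a>b$, and
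\begin{equation}
\label{Lop}
L_{aa}=K_a-tK_a^{-1},\quad L_{i,i+1}\propto K_ie_i,\quad L_{i+1,i}\propto tf_iK_i^{-1},\quad L_{r1}\propto tK_re_0 .
\end{equation}
The vacuum eigenvalues are $\omega_a(t)=y_a-t/y_a$. In any highest weight representation of the commutation relations $RLL=LLR$, all vacuum expectation values are determined by the vacuum eigenvalues. In particular, for $a<b$,
\begin{equation}
\label{vev}
\Omega^*L_{ab}(t)L_{ba}(s)\Omega=c_{ab}\,s\,\frac{\omega_a(t)\omega_b(s)-\omega_a(s)\omega_b(t)}{t-s},\qquad c_{ab}\neq0 .
\end{equation}

\item \cite{RBZ} For $n\geq1$, $V$ is called \emph{typical} if it equals its Kac module. This happens exactly if $V$ has a weight $\Lambda-\sum_{i=1}^{r-1} n_i\alpha_i$ with $n_m\geq mn$. A typical $V$ lies in a holomorphic family $V_c$ of Kac modules with highest weights $\Lambda+c(\epsilon_1+\dots+\epsilon_m)$. For $n=0$ no representation is called typical.
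\end{enumerate}

No $e_i$ or $f_i$ vanishes on $V$. Otherwise $k_i^2=1$, so the generators with indices $i\pm1$ vanish, and eventually all do. Hence every $\alpha_i$ is a difference of two weights of $V$, and for $\gamma$ in the root lattice
\begin{equation}
\label{sep}
q^{(\mu,\gamma)}=1\ \text{ for all weights $\mu$ of $V$}\quad\Longrightarrow\quad\gamma=0 .
\end{equation}

Let $V(u)$ be the representation with $L$-operator $L(te^{-u})$, and let
\[
\check R(u):V\ot V(u)\to V(u)\ot V
\]
be the intertwiner fixing $\Omega\ot\Omega$. It is rational in $e^u$, and $R=\check RP$ is proportional to $\mathcal R$. Throughout, $V$ is assumed to be \emph{regular}, that is $\check R(0)=1$. This is the usual condition for a nearest-neighbour Hamiltonian. It holds whenever $V\ot V$ is irreducible over the loop algebra, and therefore for every $V$ if $n=0$ \cite{MTZ}. For the $2^{mn}$-dimensional typical representations with generic parameter it can be read off from the explicit $R$-matrices \cite{Gru,DGLZ2}.

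An operator $X$ commuting with $\Delta\B$ on $V\ot V$ commutes with $R_{01}(u)R_{02}(u)$. At $u=0$ this means $X_{01}=X_{12}$. Therefore
\begin{equation}
\label{schur}
\mathrm{End}_\B(V\ot V)=\C .
\end{equation}
Let $V$ be typical. The linear equations for an intertwiner $V\ot V_c(u)\to V_c(u)\ot V$ have a non-zero solution for generic $(u,c)$, hence for all $(u,c)$. By (\ref{schur}) it is unique up to a factor near $(0,0)$. So $\check R(u)$ extends to a holomorphic $\check R(u,c)$ fixing $\Omega\ot\Omega$.

Let $\tau(u,c)$ be the transfer matrix (\ref{tau}) with $W=V_c(u)$, and $\tau(u)=\tau(u,0)$. For $k\geq2$ define
\begin{equation}
H_k=\partial_u^{k-1}\log\tau\big|_{u=c=0},\qquad
H'_k=\partial_u^{k-2}\partial_c\log\tau\big|_{u=c=0},
\end{equation}
the second family for typical $V$ only. The Hamiltonian is $H=H_2=\sum_jh_{j,j+1}$ with $h=\partial_u\check R$. The density of $H_2'$ is $h'=\partial_c\check R$.

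A \emph{local operator} of range at most $k$ is a periodic sum $Q=\sum_jz_{j,\dots,j+k-1}$ whose density $z\in\A^{\ot k}$ does not depend on $N$. Statements about such operators refer to all sufficiently large $N$. The \emph{particle numbers} are the $r$ components of the total weight. As usual \cite{Lue,Tet}, regularity and the differentiated YBE imply that $H_k$ and $H_k'$ are local of range at most $k$. They also imply that, on the infinite chain and up to constants,
\begin{equation}
\label{boost}
H_{k+1}=[B,H_k],\qquad H'_{k+1}=[B,H'_k],\qquad B=-\sum_jj\,h_{j,j+1}.
\end{equation}

\medskip
\noindent\textbf{Theorem.} \emph{For a local operator $Q$ the following are equivalent.}
\begin{enumerate}
\item[(a)] \emph{$Q$ commutes with $\tau(u)$ for all $u$.}
\item[(b)] \emph{$Q$ commutes with $H$ and with the particle numbers.}
\item[(c)] \emph{$Q$ is a linear combination of a constant, the particle numbers, the $H_k$ and, if $V$ is typical, the $H'_k$.}
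\end{enumerate}
\emph{For every $k\geq2$, the integrals of range at most $k$ modulo those of smaller range form a space of dimension two if $V$ is typical, and of dimension one otherwise. If $H$ is diagonalizable for infinitely many $N$, for instance hermitian, the particle numbers may be omitted from (b).}
\medskip

Clearly (c) implies (a) and (b), and (a) implies
\begin{equation}
\label{all}
[Q,H_k]=0\quad\text{for all }k\geq2 .
\end{equation}
Appendix \ref{AppB} derives (\ref{all}) from either version of (b). The next two sections show that (\ref{all}) implies (c) and count the integrals.

\section{Leading terms of local integrals}
\label{leading}

An elementary remark will be needed twice. Let $E$ be a graded space with a distinguished even vector $\varpi\neq0$, and let $Z\in E^{\ot k}$. If the cyclic translates of $Z\ot\varpi^{\ot(N-k)}$ add up to zero for some $N>2k$, then
\begin{equation}
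\label{tele}
Z=Y\ot\varpi-\varpi\ot Y\quad\text{for some }Y\in E^{\ot(k-1)} .
\end{equation}
To see this, complete $\varpi$ to a homogeneous basis and expand $Z$ in words. Deleting the letters $\varpi$ at both ends of a word leaves its core. The coefficients of all words with a given core must add up to zero, and the difference of two such words has the form (\ref{tele}).

For $k\geq2$ put $\bar\A=\A/\C1$ and
\[
\N_k=1\ot\A^{\ot(k-1)}+\A^{\ot(k-1)}\ot1 .
\]
The \emph{symbol} of a density $z$ is its class $\bar z$ in $\A^{\ot k}/\N_k=\bar\A\ot\A^{\ot(k-2)}\ot\bar\A$. By (\ref{tele}) it depends only on $Q$, and it vanishes exactly if $Q$ has smaller range.

Information on $h$ comes from the derivative of the intertwining relation. With $T=L\ot L$, where a matrix product in auxiliary space is implied, it reads
\begin{equation}
\label{suth}
[h,T]=L\ot\dot L-\dot L\ot L,\qquad\dot L=t\,\partial_tL .
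\end{equation}
The same equation holds for $h'$ with $\dot L=-\partial_cL$. Also, $h$ commutes with $\Delta e_i$ and $\Delta f_i$ for $i\neq0$, while
\begin{equation}
\label{he0}
[h,\Delta e_0]=1\ot e_0-e_0\ot k_0^{-1}.
\end{equation}

Call $i\in\{1,\dots,r-1\}$ a \emph{corner} if $y_i^2\neq y_{i+1}^2$, or equivalently if $w=f_i\Omega\neq0$. For a corner write
\[
h(w\ot\Omega)=d\,w\ot\Omega+x\,\Omega\ot w,\qquad
h(\Omega\ot w)=x'\,w\ot\Omega+d'\,\Omega\ot w .
\]
Apply the entry $(i,i+1)$ of (\ref{suth}) to these two vectors, and evaluate at the zero of $\omega_{i+1}$ and of $\omega_i$ respectively. Since $h(\Omega\ot\Omega)=0$, this gives
\begin{equation}
\label{hop}
x=-\frac{\dot\omega_{i+1}}{\omega_i}\bigg|_{t=y_{i+1}^2},\qquad
x'=\frac{\dot\omega_i}{\omega_{i+1}}\bigg|_{t=y_i^2}.
\end{equation}
For $h$ one finds $x=x'=y_iy_{i+1}/(y_i^2-y_{i+1}^2)\neq0$. If $V$ is typical, $m$ is a corner, and at this corner $h'$ has $x=0$ and $x'\neq0$. One-site operators do not contribute to $x$ or $x'$. Hence \emph{the symbols $\bar h$ and $\bar h'$ are linearly independent}.

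A further consequence is
\begin{equation}
\label{move}
h(v\ot\Omega)\in V\ot\Omega\quad\Longrightarrow\quad v\in\C\,\Omega .
\end{equation}
Indeed, such vectors $v$ form a weight-graded subspace, which is stable under $e_1,\dots,e_{r-1}$. If it is larger than $\C\Omega$, take in it a vector of maximal weight below $\Lambda$. Every $e_i$ maps this vector into $\C\Omega$. So it is proportional to $f_i\Omega$ for a corner $i$, which contradicts $x\neq0$. The same proof applies with the two sites interchanged. With $f_i$ in place of $e_i$ it gives both statements for covectors.

Now consider the maps
\[
\ell:\bar\A\to\bar\A\ot\A,\quad a\mapsto[h,1\ot a],\qquad\qquad
\varrho:\bar\A\to\A\ot\bar\A,\quad a\mapsto[a\ot1,h].
\]
\emph{Both are injective.} Suppose $\varrho(a)=0$, with $a$ of definite parity. Then $a$ commutes with the operators
\[
E_\varphi=(1\ot\varphi)\,h\,(1\ot\Omega),\qquad F_v=(1\ot\Omega^*)\,h\,(1\ot v),
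\]
where $\varphi$ and $v$ are covectors and vectors belonging to weights below $\Lambda$. By (\ref{move}) the common kernel of the $E_\varphi$ is $\C\Omega$, so $a\Omega\in\C\Omega$. By the covector version of (\ref{move}), the images of the $F_v$ span all weight spaces below $\Lambda$. Since the $F_v$ lower the weight, they generate $V$ from $\Omega$. Thus $a$ is a scalar. The proof for $\ell$ is the mirror image.

This is the hypothesis required for the reduction of \cite{Hok1}, which goes as follows. Let $\ell$ act on the first factor of a symbol and $\varrho$ on the last. If $[H,Q]=0$, the terms of range $k+1$ give
\begin{equation}
\label{top}
\ell\bar z=\varrho\bar z .
\end{equation}
For $k\geq3$ the injective map $\varrho$ does not touch the first two factors. So (\ref{top}) forces $\bar z=\ell\bar z'$ for a symbol $\bar z'$ on $k-1$ sites. Then $\ell\varrho\bar z'=\varrho\ell\bar z'=\ell\ell\bar z'$, so $\bar z'$ obeys (\ref{top}) as well. By induction
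\begin{equation}
\label{red}
\bar z=\ell^{k-2}\bar X,\qquad X\in\A\ot\A .
\end{equation}

Equation (\ref{top}) also shows that the symbol of $[B,Q]$ on the sites $j,\dots,j+k$ is
\[
-j\,\ell\bar z+(j+k-1)\varrho\bar z=(k-1)\,\ell\bar z .
\]
By (\ref{boost}) the symbols of $H_k$ and $H_k'$ are therefore
\begin{equation}
\label{towers}
(k-2)!\,\ell^{k-2}\bar h,\qquad(k-2)!\,\ell^{k-2}\bar h'.
\end{equation}
They are non-zero and linearly independent. It remains to show that no other $\bar X$ occurs in (\ref{red}).

\section{Determination of all local integrals}
\label{main}

Let $Q$ obey (\ref{all}) and have a density $z$ on $k$ sites. Each weight component of $Q$ obeys (\ref{all}), so $z$ may be taken to have a definite weight $\gamma$.

\subsection*{A local form of the conservation law}

There is an operator $A(u)$ on the auxiliary space and $k-1$ sites such that
\begin{equation}
\label{local}
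[z,R_{01}\cdots R_{0k}]=A_{0,1,\dots,k-1}\,R_{0k}-R_{01}\,A_{0,2,\dots,k}.
\end{equation}
The argument resembles the one for null tangent vectors of matrix product states \cite{HMOV}.

Write $R(u)=(\mathrm{id}\ot\Phi_u)P$ with an even linear map $\Phi_u:\A\to\A$. Since $\Phi_0=\mathrm{id}$, this map is invertible for small $u$. Let $Z(u)$ be obtained from the left side of (\ref{local}) by applying $\Phi_u^{-1}$ on the sites $1,\dots,k$. Applying $\Phi_u^{-1}$ on every site turns $[Q,\tau(u)]$ into the sum of the translates of
\begin{equation}
\label{bond}
\mathrm{str}_0\,Z(u)\,P_{0,k+1}\cdots P_{0N}.
\end{equation}
Regroup the factors of $\A^{\ot N}=(V\ot V^*)^{\ot N}$ into $N$ bonds between neighbouring sites, so that the shift $\tau(0)$ becomes a product $\varpi^{\ot N}$. Then (\ref{bond}) equals $Z(u)$, read as a vector on $k+1$ bonds, times $\varpi^{\ot(N-k-1)}$.

By (\ref{all}), $[Q,\tau(u)]$ vanishes to any prescribed order in $u$ once $N$ is large. Hence (\ref{tele}) applies to every Taylor coefficient of $Z(u)$. In operator language it says
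\[
Z(u)=Y_{0,1,\dots,k-1}P_{0k}-P_{01}Y_{0,2,\dots,k}.
\]
Applying $\Phi_u$ gives (\ref{local}) for small $u$. This is a linear system for $A$ with coefficients rational in $e^u$, so $A$ may be chosen rational too.

Put $e^u=\zeta^r$. A diagonal similarity transformation in auxiliary space gives every $f_i$ the factor $\zeta$. By (\ref{univ}), up to a scalar,
\begin{equation}
\label{princ}
R=\mathcal K\Big(1+\zeta\sum_ic_i\,f_i\ot e_i+O(\zeta^2)\Big).
\end{equation}
For $k=1$, equations (\ref{local}) and (\ref{princ}) imply that $Q$ is a combination of particle numbers and a constant; see appendix \ref{AppA}. For $k\geq2$, (\ref{local}) gives
\begin{equation}
\label{quot}
R_{01}^{-1}\,[z,R_{01}\cdots R_{0k}]\,R_{0k}^{-1}\in\A\ot\N_k .
\end{equation}
Assume $\bar z\neq0$. Let $\mu$ be a weight of the auxiliary space and $G=K_\mu^{-1}$. The order $\zeta^0$ of (\ref{quot}) is
\[
\big(1-q^{-(\mu,\gamma)}\big)\,(G^{-1}\ot1^{\ot(k-1)})\;z\;(G^{\ot(k-1)}\ot1)\in\N_k .
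\]
Multiplication by the two outer factors together maps $\N_k$ onto itself. So $\gamma=0$ by (\ref{sep}).

At order $\zeta^1$ take a non-zero matrix element of $f_i$ from weight $\mu$ to weight $\mu-\alpha_i$. It yields
\[
\big(1\ot(Gk_i)^{\ot(k-1)}\big)\,[z,\Delta e_i]\,\big(1^{\ot(k-1)}\ot G^{-1}\big)\in\N_k ,
\]
that is
\begin{equation}
\label{inv}
[z,\Delta e_i]\in\N_k^{\,i}:=1\ot\A^{\ot(k-1)}+\A^{\ot(k-1)}\ot k_i^{-1},\qquad0\leq i<r .
\end{equation}
Every element of $\N_k$ of weight zero has this property. It is therefore a condition on the symbol.

The condition descends along (\ref{red}). Let $k\geq3$ and $z=[h_{12},1\ot z']$ with $z'$ of weight zero. Then
\[
[z,\Delta e_i]=\big[[h_{12},\Delta e_i],1\ot z'\big]+\big[h_{12},1\ot[z',\Delta e_i]\big].
\]
The first term vanishes for $i\neq0$. For $i=0$ it is trivial on site 1, by (\ref{he0}) and because $z'$ commutes with $\Delta k_0$. So the second term lies in $\N^{\,i}_k$. Multiply by $k_i$ on the last site and use the injectivity of $\ell$. The result is $[z',\Delta e_i]\in\N^{\,i}_{k-1}$.

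Consequently $X$ in (\ref{red}) can be chosen in the space $\mathcal X$ of two-site operators of weight zero which satisfy
\begin{equation}
\label{X}
[X,\Delta e_i]=a_i\ot k_i^{-1}+1\ot b_i,\qquad0\leq i<r .
\end{equation}
Here $a_i$ and $b_i$ have weight $\alpha_i$ and are determined by $X$. The case $k=2$ of (\ref{inv}) shows that $h\in\mathcal X$, and $h'\in\mathcal X$ for typical $V$.

\subsection*{Deformations of the quantum space}

Let $X\in\mathcal X$, and let $\kappa$ be an even parameter with $\kappa^2=0$. On $V[\kappa]=V\ot\C[\kappa]$ put
\[
\tilde\pi(e_i)=e_i+\kappa a_i,\qquad\hat\pi(e_i)=e_i+\kappa b_i,
\]
and leave the $K_\mu$ unchanged. These define representations of the Hopf algebra without Serre relations. By (\ref{X}) their tensor product is the undeformed one, conjugated by $1+\kappa X$.

Both respect the Serre relations. Let $S$ be such a relation, of weight $\beta$, and assume that those of lower degree hold. The relations generate a Hopf ideal, so only the two extreme terms of $\Delta S$ survive:
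\[
0=(\tilde\pi\ot\hat\pi)\Delta S=1\ot\hat\pi(S)+\tilde\pi(S)\ot K_\beta^{-1}.
\]
Since $\beta\neq0$, the two terms have different weights on the first site. Hence both vanish.

Thus $\tilde\pi$ and $\hat\pi$ are representations of $\B$. For non-graded algebras such self-extensions have been studied in \cite{CMY}. Insert them into $\mathcal R$ and remove the same scalar series as for $L$. This gives $L$-operators $\tilde L(t)$ and $\hat L(t)$, which are power series in $t$, obey $RLL=LLR$, and satisfy
\begin{equation}
\label{conj}
\tilde L\ot\hat L=(1+\kappa X)\,T\,(1-\kappa X).
\end{equation}
By weights, $\Omega$ is still a highest vector. Write the vacuum eigenvalues of $\tilde L$ as $\omega_a+\kappa\sigma_a$, where $\sigma_a(0)=0$, and put $g_a=\sigma_a/\omega_a$.

Apply (\ref{vev}) to $\tilde L$. For $a<b$ the undeformed $L_{ab}(t)$ and $L_{ba}(s)/s$ are constant. The first order in $\kappa$ therefore reads
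\[
\sigma_a(t)\omega_b(s)-\sigma_b(t)\omega_a(s)-(t\leftrightarrow s)=(t-s)\big[F_1(t)+F_2(s)\big]
\]
with some series $F_1,F_2$. The $\omega_a$ are linear, so two derivatives in $t$ give
\[
\sigma_a''(t)\omega_b(s)-\sigma_b''(t)\omega_a(s)=(t-s)F_1''(t)+2F_1'(t).
\]
Apply $\partial_t+3\partial_s$ and set $s=t$. The result is $(\sigma_a\omega_b-\sigma_b\omega_a)'''=0$. Hence for \emph{all} pairs $a<b$
\begin{equation}
\label{gab}
g_a-g_b=\frac{t\,p_{ab}(t)}{(y_a^2-t)(y_b^2-t)},\qquad\deg p_{ab}\leq1 .
\end{equation}

If $i$ is not a corner, $\Lambda-\alpha_i$ is not a weight. Then the left side of (\ref{vev}) vanishes for $(a,b)=(i,i+1)$, and $g_i=g_{i+1}$. At a corner, (\ref{gab}) gives
\[
g_i-g_{i+1}=\frac{\nu_i^+t}{y_i^2-t}-\frac{\nu_i^-t}{y_{i+1}^2-t}
\]
with two numbers $\nu_i^\pm$. Let $i<j$ be consecutive corners. The point $y_{i+1}^2=y_j^2$ differs from $y_i^2$ and from $y_{j+1}^2$. By (\ref{gab}) it is not a pole of $g_i-g_{j+1}$, so $\nu_i^-=\nu_j^+$. Altogether
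\begin{equation}
\label{nu}
g_a(t)=g(t)+\frac{\nu_at}{y_a^2-t},
\end{equation}
with a common series $g$ and numbers $\nu_a$ which depend linearly on $X$.

Multiply $\tilde L$ by $1-\kappa g(t)$ and by the numerical matrix $\mathrm{diag}(1+\kappa\nu_a/2)$. This preserves the commutation relations. By (\ref{nu}) the vacuum eigenvalues become
\[
\tilde y_a-t/\tilde y_a,\qquad\tilde y_a=y_a(1+\kappa\nu_a/2).
\]
These are the vacuum eigenvalues of an evaluation Verma module over $\C[\kappa]$. So that module and $V[\kappa]$ have the same vacuum expectation values.

The space $V[\kappa]$ is generated by $\Omega$ and its dual by $\Omega^*$, because this holds at $\kappa=0$. Hence the annihilator of $\Omega$ consists of all $x$ with $\Omega^*x'x\,\Omega=0$ for every $x'$. It follows that $V[\kappa]$ is a quotient of the Verma module. In particular it carries a representation of $U_q(gl(m|n))$ in which $k_i$ is replaced by
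\[
(1+\kappa\theta_i)\,k_i,\qquad\theta_i=\tfrac12(\nu_i-\nu_{i+1}),\qquad1\leq i<r .
\]

The supertrace of $[e_i,f_i]$ over a string $\bigoplus_jV_{\mu+j\alpha_i}$ of weight spaces vanishes. The orders $\kappa^0$ and $\kappa^1$ give
\begin{equation}
\label{str}
\mathrm{str}\,(k_i-k_i^{-1})=0,\qquad\theta_i\,\mathrm{str}\,(k_i+k_i^{-1})=0 .
\end{equation}
For $i\neq m$ choose the string through $\Lambda$. It is an irreducible $U_q(sl(2))$-module, of dimension $D$ say. Then $\mathrm{str}(k_i+k_i^{-1})=\pm2(q^D-q^{-D})/(q-q^{-1})\neq0$, so $\theta_i=0$.

Now let $n\geq1$ and suppose $\theta_m\neq0$. The root $\alpha_m$ is isotropic, so $k_m$ is constant on each string. By (\ref{str}) every $\alpha_m$-string has superdimension zero. The supercharacter of $V$ is then divisible by $1-e^{-\alpha_m}$. By Weyl invariance it is divisible by $\prod_\beta(1-e^{-\beta})$, the product over all $mn$ odd positive roots. Each of these contains $\alpha_m$ once. So $V$ has a weight with $n_m\geq mn$ and is typical.

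The image of the linear map $X\mapsto(\nu_1,\dots,\nu_r)$ therefore has dimension at most two for typical $V$, and at most one otherwise.

Let $X$ lie in the kernel. Then $(1-\kappa g)\tilde L$ has the same vacuum eigenvalues as $L$, hence the same annihilator of $\Omega$. Thus
\[
(1-\kappa g)\tilde L=(1+\kappa x_1)\,L\,(1-\kappa x_1)
\]
for some $x_1\in\A$ of weight zero. By (\ref{conj}) the vacuum eigenvalues of $\hat L$ are $(1-\kappa g)\omega_a$. So the same formula holds for $(1+\kappa g)\hat L$ with some $x_2$. Now (\ref{conj}) says that $X-x_1\ot1-1\ot x_2$ commutes with $T$. By (\ref{Lop}) it commutes with $\Delta\B$, and by (\ref{schur}) it is a scalar. Hence $\bar X=0$.

It follows that the symbols of $\mathcal X$ are spanned by $\bar h$ and, for typical $V$, by $\bar h'$. By (\ref{red}) and (\ref{towers}), subtracting a combination of $H_k$ and $H'_k$ lowers the range of $Q$. Induction on $k$ proves (c), and (\ref{towers}) gives the dimensions stated in the theorem.

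\subsection*{The four-dimensional representation}

In the notation of \cite{Gru}, let the quantum space be $V_4$, with a parameter $C$ at which the $R$-matrix given there is defined. Let the auxiliary space have parameter $C'$. A Bethe vector has $M$ roots $\lambda_j$ on the first level and $M'$ roots on the second.

The eigenvalue formula of \cite{Gru} has three terms, proportional to the $N$-th powers of three vacuum eigenvalues. Two of these vanish at $u=0$, $C'=C$. Suppose that the coefficients of all three terms are finite at this point and that the remaining one is non-zero. Then, up to terms of order $N$ in $(u,C'-C)$, the logarithm of the eigenvalue is
\[
N\phi(u,C')+\sum_{j=1}^M\Big[\log\sinh\big(u+\eta(C'+2)-\lambda_j\big)-\log\sinh\big(u-\eta C'-\lambda_j\big)\Big],
\]
where $\phi$ does not depend on the state. The two logarithms depend on $u+\eta C'$ and on $u-\eta C'$ respectively. Suitable combinations of $H_k$ and $H'_k$ therefore differentiate only one of them.

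Define the momenta by
\[
e^{ip_j}=\frac{\sinh(\lambda_j-\eta(C+2))}{\sinh(\lambda_j+\eta C)} .
\]
Then $e^{ip_j}$ is a non-constant affine function of $\coth(\lambda_j+\eta C)$, and $e^{-ip_j}$ is one of $\coth(\lambda_j-\eta(C+2))$. The $(k-1)$-th derivative of $\log\sinh$ is a polynomial of degree exactly $k-1$ in $\coth$. By the theorem, \emph{every} local integral of range at most $k$ has on these Bethe vectors the eigenvalue
\begin{equation}
\label{eig}
aN+bM'+\sum_{j=1}^M\ \sum_{|l|<k}c_l\,e^{ilp_j},
\end{equation}
and every choice of the constants $a,b,c_l$ occurs. The transfer matrix with $C'=C$ supplies only one of the two new coefficients $c_{\pm(k-1)}$ at each range.

\section{Conclusion}

The translation invariant local integrals of the $U_q(gl(m|n))$ chains have been determined in three steps.
\begin{enumerate}
\item Commutation with $H$ reduces the leading term to a two-site operator (\ref{red}).
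\item Commutation with $\tau(u)$ makes this operator a deformation (\ref{X}) of the quantum space.
\item The vacuum eigenvalues (\ref{nu}) leave only a shift of the spectral parameter and, for typical representations, a change of the continuous label.
\end{enumerate}
For typical $V$ the auxiliary spaces $V_c$, of the kind considered in \cite{Gru}, thus generate all local integrals, whereas $V$ itself generates half of them.

The restriction on $q$ cannot simply be dropped, since the XX chain has two families of integrals although $n=0$ \cite{GM}. The rational case $q=1$ and the case $m=n$ are not covered. Neither are quasi-local integrals, or the question whether the transfer matrices form a maximal commutative algebra at fixed $N$. It also remains open whether the particle numbers can be omitted from (b) when $H$ is not diagonalizable.

\appendix

\section{Integrals of range one}
\label{AppA}

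For $k=1$, equation (\ref{local}) says that $1\ot z-A\ot1$ commutes with (\ref{princ}). Here $z\neq0$ has weight $\gamma$, and $A=\sum_p\zeta^pA_p$ is a Laurent series of the same weight. Scalars do not matter, so the $A_p$ may be taken in a fixed graded complement of $\C1$.

Suppose that $A$ has a pole, with leading coefficient $A_p$. Then $A_p\ot1$ commutes with $\mathcal K$, and $\gamma=0$ by (\ref{sep}). So $A$ and $z$ both commute with $\mathcal K$. The order $\zeta^{p+1}$ now gives $[A_p,f_i]=0$ for all $i$. Hence $A_p$ is a scalar, a contradiction.

Thus $A$ is regular at $\zeta=0$, and $1\ot z-A_0\ot1$ commutes with $\mathcal K$. For $\gamma\neq0$ the two terms would have to commute with $\mathcal K$ separately, which (\ref{sep}) excludes. So $\gamma=0$, and the order $\zeta^1$ gives
\[
f_i\ot[z,e_i]=[A_0,f_i]\ot e_i .
\]
Therefore $[z,e_i]$ is a multiple of $e_i$. After subtracting particle numbers, $z$ commutes with $e_1,\dots,e_{r-1}$. Having weight zero, it is then a scalar.

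\section{From the Hamiltonian to the higher integrals}
\label{AppB}

\subsection*{The boost argument}

This part follows \cite{Hok2}. Regard sums over the infinite chain as derivations of the algebra of finitely supported operators. Constants are lost in this way. This is harmless for (\ref{all}), because a commutator with $H_k$ has vacuum expectation value zero.

Let $\mathcal C$ be the space of local operators commuting with $H$. Unless $H$ is assumed diagonalizable, restrict $\mathcal C$ to weight zero. For $Q\in\mathcal C$, (\ref{tele}) shows that $[h_{j,j+1},Q]$ is a lattice difference. Summation by parts then shows that $Y=[B,Q]$ is a local operator. By the Jacobi identity
\[
A:=[H,Y]=-[H_3,Q],\qquad[H,A]=0 .
\]
It is enough to prove $A=0$. Then $\mathcal C$ is stable under $[B,\cdot\,]$, and
\[
[H_{k+1},Q]=[B,[H_k,Q]]-[H_k,[B,Q]]
\]
gives (\ref{all}) for all of $\mathcal C$ by induction on $k$.

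If $H$ is diagonalizable on a long ring, so is $[H,\cdot\,]$, and $[H,[H,Y]]=0$ gives $A=0$ at once. The rest of this appendix treats arbitrary $H$, with $Y$ of weight zero.

\subsection*{Splitting of excitations}

Let $\bar V$ be the sum of the weight spaces below $\Lambda$. For $v\in\bar V$ write
\[
h(v\ot\Omega)=Dv\ot\Omega+\Omega\ot Jv+s(v),\qquad s(v)\in\bar V\ot\bar V .
\]
For $\beta=\sum_{i=1}^{r-1}n_i\alpha_i$, and for vectors of weight $\Lambda-\beta$, call $\sum_in_i$ the \emph{height}. Call the same sum taken over the corners the \emph{level}. Only multiples of $\Omega$ have level zero. At level one $s$ therefore vanishes, and $J$ is injective by (\ref{move}).

\emph{At level two or more, $s$ is injective.} To prove this, let $v\in\bar V$ be a weight vector with $s(v)=0$. At $t=0$ the right side of (\ref{suth}) vanishes. Its entry $(a,c)$ with $a<c$, applied to $v\ot\Omega$, shows that
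\begin{equation}
\label{B1}
s(L_{ac}v)=0,\qquad y_c\,JL_{ac}v=y_a\,L_{ac}Jv ,
\end{equation}
provided the weight of $L_{ac}v$ is not $\Lambda$.

Let $b$ be the largest index such that $n_{b-1}>0$ for $v$. Then $T_{ab}(v\ot\Omega)=\omega_bL_{ab}v\ot\Omega$ for $a<b$. Apply the entry $(a,b)$ of (\ref{suth}) to $v\ot\Omega$ and contract the first site with $\Omega^*$. If the weight of $L_{ab}v$ is not $\Lambda$, this gives
\begin{equation}
\label{B2}
\omega_b(t)\,JL_{ab}v=\omega_a(t)\,L_{ab}Jv .
\end{equation}
If it is $\Lambda$, put $\varphi_{ab}=\Omega^*L_{ab}$ and $t=y_b^2$ to obtain
\begin{equation}
\label{B3}
(y_a^2-y_b^2)\,\varphi_{ab}(Jv)=y_ay_b\,\varphi_{ab}(v).
\end{equation}

Now suppose that $v\neq0$ has level at least two, and has minimal height among such vectors with $s(v)=0$. By (\ref{B1}) every non-zero $L_{ac}v$ has level at most one. Some $e_iv$ is non-zero, so $v$ has level exactly two.

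There is an $a<b$ with $L_{ab}v\neq0$. Indeed, by the commutation relations the common kernel of the $L_{ab}$, $a<b$, is stable under $e_1,\dots,e_{b-2}$. If it contained $v$, these operators would raise $v$ to a highest vector of weight different from $\Lambda$.

Let $c<b$. If the interval $[c,b)$ contains no corner, $L_{cb}v$ has level two and vanishes. If it contains exactly one, $\omega_c$ and $\omega_b$ are linearly independent and $L_{cb}v$ has level one. Then (\ref{B2}) and the injectivity of $J$ give
\begin{equation}
\label{B4}
L_{cb}v=0,\qquad L_{cb}Jv=0 .
\end{equation}
So $[a,b)$ contains two corners, and $\varphi_{ab}(v)\neq0$. Choose $c$ such that $[a,c)$ and $[c,b)$ contain one corner each.

The commutation relations include $[L_{ac},L_{cb}]\propto K_cL_{ab}$, with a non-zero factor. By (\ref{B4}), $\varphi_{ab}$ equals one and the same multiple of $\varphi_{cb}L_{ac}$ on $v$ and on $Jv$. Put $w=L_{ac}v$. Equation (\ref{B1}), together with (\ref{B3}) for $w$, gives
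\[
\frac{\varphi_{ab}(Jv)}{\varphi_{ab}(v)}=\frac{y_c}{y_a}\,\frac{\varphi_{cb}(Jw)}{\varphi_{cb}(w)}=\frac{y_c^2\,y_b}{y_a(y_c^2-y_b^2)} .
\]
Inserting this into (\ref{B3}) yields $y_a^2=y_c^2$. This is impossible with exactly one corner in $[a,c)$, which proves the claim.

\subsection*{Vanishing of $A$}

Let $\F$ be the space of states of the infinite chain which equal $\Omega$ on all but finitely many sites. Let $\F_\beta$ be the subspace whose weight is lower than that of the vacuum by $\beta$. Local operators of weight zero act on $\F_\beta$, once the vacuum eigenvalue is subtracted from their densities.

Suppose $\beta$ has level one and contains the corner $i$. Then exactly one site is excited. Words in the non-corner generators $e_j$ map $V_{\Lambda-\beta}$ to $\C f_i\Omega$ and separate its vectors. They commute with $h$. On $V\ot\Omega$ and $\Omega\ot V$ they act as on $V$, up to signs depending only on $\beta$. So the four blocks of $h$ in this sector are scalars. Hence $H$ acts on $\F_\beta$ as a Laurent polynomial in the shift, and $A=[H,Y]$ vanishes there.

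Assume $A\neq0$. Expand it in products of the one-site operators
\[
1,\qquad|v\rangle\langle\Omega^*|,\qquad|\Omega\rangle\langle\varphi|,\qquad|v\rangle\langle\varphi|,
\]
where $v$ and $\varphi$ run through dual weight bases of $\bar V$. Each product removes excitations of some total weight $-\beta$ and creates excitations of the same total weight. Choose a $\beta$ of minimal height among those occurring.

On $\F_\beta$ only products with this $\beta$ contribute, and they remove all excitations present. Different products give different matrix elements, so $A\F_\beta\neq0$. In particular $\beta$ has level at least two. Moreover, the excitations in any configuration occurring in $A\F_\beta$ span an interval of bounded length. Let $l$ be the largest length that occurs.

Take $\chi\in A\F_\beta$ with a component of length $l$, and let the rightmost such component span $[j,j+l-1]$. The component of $H\chi$ spanning $[j,j+l]$ can arise only from this one, through $h_{j+l-1,j+l}$. It is non-zero by (\ref{move}) if $l\geq2$, and by the injectivity of $s$ if $l=1$. But $H\chi\in A\F_\beta$, because $[H,A]=0$. This contradicts the choice of $l$, so $A=0$.

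\end{document}
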